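\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\spn}{span}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\res}{\upharpoonright}
\newcommand{\con}[1]{\langle #1\rangle}

\title{Enlarging flames in digraphs of arbitrary cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lov\'asz proved that every finite rooted digraph has a spanning vertex-flame which is large, i.e., preserves all local connectivities from the root. With largeness understood in the sense of Erd\H{o}s and Menger, Erde, Gollin and Jo\'o showed that every vertex-flame in a countable digraph extends to a large one, and Gut and Jo\'o found large vertex-flames in digraphs of size~$\aleph_1$. We prove the extension theorem in digraphs of arbitrary cardinality for a class of vertex-flames that includes all those with countable in-degrees. In particular, every rooted digraph has a large vertex-flame, as conjectured by Gut and Jo\'o. We also show that every edge-flame in a countable rooted digraph extends to an edge-large one. This answers both questions of Erde, Gollin and Jo\'o.
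\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a digraph with root $r$. We write $\kappa_D(r,v)$ and $\lambda_D(r,v)$ for the largest number of internally disjoint, respectively edge-disjoint, paths from $r$ to $v$. A rooted digraph $F$ is a \emph{vertex-flame} if for each $v\ne r$ the set $\In_F(v)$ of ingoing edges of $v$ can be covered by internally disjoint paths from $r$ to $v$. Lov\'asz~\cite{L} proved that every finite $D$ has a spanning vertex-flame with the same values $\kappa(r,v)$ as $D$, and Calvillo-Vives~\cite{CV} showed that it can be chosen to contain any given vertex-flame in $D$.

In infinite digraphs, equality of cardinals is replaced by a structural condition modelled on the Aharoni--Berger theorem~\cite{AB}. A spanning subdigraph $L$ of a simple digraph $D$ is \emph{vertex-large} if it contains all outgoing edges of $r$ and, for each $v\neq r$, there are internally disjoint paths from $r$ to $v$ in $L-rv$ from which one can pick one inner vertex each so as to separate $v$ from $r$ in $D-rv$. Jo\'o~\cite{J} proved that every countable rooted digraph has a vertex-large vertex-flame. This has been strengthened in two directions.

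\begin{thm}[Erde, Gollin and Jo\'o~\cite{EGJ}]\label{t:EGJ}
In a countable rooted digraph, every vertex-flame extends to a vertex-large vertex-flame.
\end{thm}

\begin{thm}[Gut and Jo\'o~\cite{GJ}]\label{t:GJ}
A rooted digraph with at most $\aleph_1$ vertices has a vertex-large vertex-flame.
\end{thm}

Whether such flames exist in all digraphs was asked in~\cite{EGJ}, and a positive answer was conjectured in~\cite{GJ}. Our main result contains both theorems and places no restriction on the digraph.

\begin{thm}\label{t:vertex}
Let $F$ be a vertex-flame in a rooted digraph $D$ of any cardinality. Suppose that $|\In_F(v)|<\kappa_D(r,v)$ whenever $\kappa_D(r,v)$ is uncountable. Then $F$ extends to a vertex-large vertex-flame in $D$.
\end{thm}

The hypothesis holds if all in-degrees of $F$ are countable. Taking $F$ edgeless proves the conjecture.

\begin{cor}
Every rooted digraph has a vertex-large vertex-flame.
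\end{cor}

We obtain Theorem~\ref{t:vertex} from a result about edge-disjoint paths. An \emph{edge-flame} is defined like a vertex-flame, but with edge-disjoint paths. We call $L\subseteq D$ \emph{edge-large} if for each $v\ne r$ it contains edge-disjoint paths from $r$ to $v$ from which one can pick one edge each so as to separate $v$ from $r$ in $D$. The existence of edge-large edge-flames in countable digraphs is posed as an open problem in~\cite{EGJ} and~\cite{GJ}. Jo\'o and Tao~\cite{JT} conjectured that every edge-flame extends to an edge-large one, and proved this for acyclic digraphs without backward-infinite paths.

Call a digraph \emph{narrow} if each vertex of infinite in-degree has countable out-degree.

\begin{thm}\label{t:edge}
Let $F$ be an edge-flame in a narrow rooted digraph $D$. Suppose that $|\In_F(v)|<\lambda_D(r,v)$ whenever $\lambda_D(r,v)$ is uncountable. Then $F$ extends to an edge-large edge-flame in $D$.
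\end{thm}

\begin{cor}
In a countable rooted digraph, every edge-flame extends to an edge-large edge-flame.
\end{cor}

As in~\cite{J,EGJ}, we choose a path-system for one vertex after another, and each must cover those ingoing edges of its vertex that earlier systems have used. Two new ideas keep this possible. First, we treat the vertices in order of increasing connectivity, and let vertices of higher connectivity act as roots. Within a class of uncountable connectivity $\mu$, a single preliminary deletion then ensures that any fewer than $\mu$ ingoing edges of a vertex can be covered, at every stage of the recursion. Second, for countable connectivity we find a cut beyond which the paths need to visit each vertex only finitely often. This substitutes for the internal disjointness available in the vertex case.

We have not been able to remove the remaining hypotheses. The one on $F$ fails exactly when $F$ already attains an uncountable local connectivity of $D$.

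\begin{ques}
Do Theorems~\ref{t:vertex} and~\ref{t:edge} hold without the assumption on the in-degrees of $F$? Does Theorem~\ref{t:edge} hold for digraphs that are not narrow?
\end{ques}

Section~\ref{s:pre} collects notation and basic facts, and ends with the statement of a key lemma. In Section~\ref{s:main} we deduce both theorems from it. Section~\ref{s:free} develops the tools with which the key lemma is proved in Section~\ref{s:key}.

\section{Preliminaries}\label{s:pre}

\subsection{Basic notation}
Digraphs may have parallel edges but no loops, and the root has no ingoing edges. We write $V$ for the vertex set and identify spanning subdigraphs with their edge sets. From now on `flame' and `large' refer to the edge versions.

The set of edges entering a vertex set $X$ is $\In_D(X)$, and the set of outgoing edges of $r$ is $\Out_D(r)$. For $I\subseteq\In_D(v)$, the \emph{restriction} $D\res_v I$ is obtained by deleting $\In_D(v)\setminus I$. For $X\subseteq V-r$ we use two contractions, in both of which edges keep their names.
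\begin{itemize}
\item $D/X$ is obtained by identifying $X$ to one vertex $t$ and deleting loops.
\item $D\con X$ is obtained by deleting all edges with head outside $X$ and identifying $V\setminus X$ with $r$.
\end{itemize}
If $D$ is narrow, then so are $D\con X$ and all subdigraphs of $D$.

\subsection{Path-systems}
A \emph{path-system} is a set $\cP$ of pairwise edge-disjoint finite directed paths. Its sets of edges, initial edges and terminal edges are $E(\cP)$, $E^-(\cP)$ and $E^+(\cP)$. It is an \emph{$(r,v)$-path-system} if all its paths go from $r$ to $v$. We let $\cG_D(v)$ consist of the sets $E^+(\cP)$ for such $\cP$, and call $\cP$ a \emph{witness} for $E^+(\cP)$. When concatenating paths produces a walk from $r$ that visits $v$ only at its end, we tacitly shorten it to a path with the same first and last edge.

An \emph{Erd\H{o}s--Menger pair} $(\cP,X)$ for $v$ in $D$ consists of an $(r,v)$-path-system and a set with $v\in X\subseteq V-r$ such that $\In_D(X)$ consists of exactly one edge from each path in $\cP$. In this case $|\cP|=|\In_D(X)|=\lambda_D(r,v)$. We use the edge versions of two classical theorems.

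\begin{thm}[Aharoni and Berger~\cite{AB}]\label{t:AB}
Every $v\ne r$ has an Erd\H{o}s--Menger pair.
\end{thm}

\begin{thm}[Pym~\cite{P}; see also~\cite{DT}]\label{t:pym}
For any $(r,v)$-path-systems $\cP$ and $\cQ$ there is an $(r,v)$-path-system $\cR$ in $E(\cP)\cup E(\cQ)$ with $E^-(\cR)\supseteq E^-(\cP)$ and $E^+(\cR)\supseteq E^+(\cQ)$.
\end{thm}

We also need the standard augmenting path lemma (see, e.g., \cite[Section~3]{JJ}). Let $D_\cP$ arise from $D$ by reversing the edges in $E(\cP)$.

\begin{lem}\label{l:aug}
Let $\cP$ be an $(r,v)$-path-system in $D$. If $D_\cP$ has an $(r,v)$-path with first edge $e$ and last edge $f$, then $D$ has an $(r,v)$-path-system with initial edges $E^-(\cP)+e$ and terminal edges $E^+(\cP)+f$. If $D_\cP$ has no $(r,v)$-path, then $\cP$ forms an Erd\H{o}s--Menger pair with the set of vertices not reachable from $r$ in $D_\cP$.
\end{lem}

Following~\cite{JT}, we call a set $X\ni v$ \emph{$v$-linked} if some path-system whose paths end at $v$ has $\In_D(X)$ as its set of initial edges. A path-system \emph{fills} $X\subseteq V-r$ if its paths start at $r$ and its set of terminal edges is $\In_D(X)$; then $X$ is \emph{fillable}. In both cases each path contains just one edge of $\In_D(X)$, so concatenating the two kinds of systems gives an Erd\H{o}s--Menger pair.

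Every $(r,v)$-path in $D$ with $v\in X$ yields one in $D\con X$, namely its terminal segment from its last edge in $\In_D(X)$. Hence $\cG_D(v)\subseteq\cG_{D\con X}(v)$.

\begin{lem}\label{l:fill}
Let $X$ be fillable in $D$ and let $v\in X$.
\begin{enumerate}
\item[(a)] We have $\cG_{D\con X}(v)=\cG_D(v)$, and every set fillable in $D\con X$ is fillable in $D$.
\item[(b)] If $I\in\cG_D(v)$, then $I\cup(\In_D(X)\cap\In_D(v))\in\cG_D(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), extend paths backwards along a system filling $X$. This implies (b), since each added edge is an $(r,v)$-path in $D\con X$.
\end{proof}

The next lemma is an edge form of Jo\'o's bubble uniting lemma~\cite{J}; compare~\cite{JT}. Its corollary is \cite[Lemma~3.1]{JJ}.

\begin{lem}\label{l:union}
Let $(X_\alpha\colon\alpha<\tau)$ be a non-empty sequence of vertex sets in any digraph, where $X_\alpha$ is $u_\alpha$-linked and $u_\alpha\in\bigcup_{\beta<\alpha}X_\beta$ for $\alpha>0$. Then $X:=\bigcup_\alpha X_\alpha$ is $u_0$-linked.
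\end{lem}

\begin{proof}
Fix a system $\cP_\alpha$ showing that $X_\alpha$ is $u_\alpha$-linked. The rank of a vertex is the least $\alpha$ for which it lies in $X_\alpha$, or $\tau$ if there is none. Call an edge descending if its head has smaller rank than its tail. A descending edge whose head has rank $\alpha$ starts a path in $\cP_\alpha$. This path stays in rank $\alpha$ until its next descending edge if $\alpha>0$, and until it reaches $u_0$ if $\alpha=0$. Starting with any edge in $\In(X)$ and following these segments, we reach $u_0$ after finitely many steps. The predecessor of a non-initial edge $f$ on such a path is determined by $f$: it is its predecessor in $\cP_\alpha$, where $\alpha$ is the rank of the tail of $f$. Hence the paths are edge-disjoint.
\end{proof}

\begin{cor}\label{c:cap}
The intersection of a non-empty family of fillable sets is fillable.
\end{cor}

\begin{proof}
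A set is fillable if and only if its complement is $r$-linked in the reversed digraph.
\end{proof}

\subsection{Largeness}
We call $L\subseteq D$ \emph{$v$-large} if $D$ has an Erd\H{o}s--Menger pair for $v$ whose paths lie in $L$. Thus $L$ is large if and only if it is $v$-large for all $v\neq r$, and then $\lambda_L(r,v)=\lambda_D(r,v)$ for all $v\ne r$. The following two facts go back to~\cite{J}, and to~\cite{JT} in the edge case.

\begin{lem}\label{l:cover}
If $L\subseteq D$ is $v$-large and $I\in\cG_L(v)$, then $D$ has an Erd\H{o}s--Menger pair $(\cP,X)$ for $v$ with $E(\cP)\subseteq L$ and $I\subseteq E^+(\cP)$.
\end{lem}

\begin{proof}
Take a pair $(\cP',X)$ with paths in $L$. Apply Theorem~\ref{t:pym} in $L\con X$ to the terminal segments of $\cP'$ and of a witness for $I$, and extend the result backwards along $\cP'$.
\end{proof}

\begin{lem}\label{l:large}
Let $L\subseteq D$. Suppose that for every edge in $D\setminus L$, with head $w$ say, its tail lies in a subset of $V-r$ that is $w$-linked in $L$. Then $L$ is large.
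\end{lem}

\begin{proof}
Fix $v\ne r$. By Lemma~\ref{l:union} there is a largest $X\subseteq V-r$ that is $v$-linked in $L$, and no edge of $D\setminus L$ enters it. Theorem~\ref{t:AB}, applied in $L/X$, gives a set $X'\supseteq X$ fillable in $L$, together with edge-disjoint paths from $\In_L(X')$ to $X$. These continue to $v$ inside $X$, so $X'$ is $v$-linked and $X'=X$. Thus $X$ is fillable and $v$-linked in $L$, and $\In_L(X)=\In_D(X)$.
\end{proof}

\subsection{Quasi-flames}
For $I\subseteq B\subseteq\In_D(v)$, we say that $B$ is \emph{free over $I$} in $D$ if $I\cup K\in\cG_D(v)$ for all finite $K\subseteq B$. Given a flame $F$, a digraph $Z\supseteq F$ is an \emph{$F$-quasi-flame}~\cite{EGJ} if $\In_Z(w)$ is free over $\In_F(w)$ in $Z$ for all $w\neq r$.

\begin{lem}\label{l:quasi}
For every flame $F\subseteq D$ there is an $F$-quasi-flame $Z\subseteq D$ such that no $g\in D\setminus Z$ enters a set that is fillable in $Z+g$.
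\end{lem}

\begin{proof}
By Zorn's lemma there is a maximal $F$-quasi-flame $Z\subseteq D$. If $g\in D\setminus Z$ has head $w$, then by maximality some $I\in\cG_Z(w)$ satisfies $I+g\notin\cG_{Z+g}(w)$. Now apply Lemma~\ref{l:fill}(b).
\end{proof}

Quasi-flames will be used in Section~\ref{s:key} to prove our key lemma, which makes a flame large at a single vertex.

\begin{lem}\label{l:key}
Let $F$ be a flame in a narrow rooted digraph $D$ in which every $\lambda_D(r,u)$ is countable, and let $v\neq r$. Then there is a $v$-large flame $F'$ with $F\subseteq F'\subseteq D$ such that $F'\setminus F$ is countable.
\end{lem}

\section{Proof of the main theorems}\label{s:main}

In this section we assume Lemma~\ref{l:key}.

We shall use the following bookkeeping twice. Let $\mu$ be an infinite cardinal. Suppose that the elements of a set $W$ are treated one at a time, and that each treatment \emph{touches} at most $\mu$ elements of $W$. Then the recursion can be organised in consecutive \emph{$\mu$-blocks}: each block has order type at most $\mu$, and every element touched during a block has been treated by the end of that block. Indeed, partition $\mu$ into sets $T_\alpha$ $(\alpha<\mu)$ of size $\mu$. Begin a block with any untreated element, and assign the elements touched at step $\alpha$ to distinct steps in $T_\alpha$ above $\alpha$. Skip any later step to which no untreated element is assigned.

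\begin{lem}\label{l:countable}
Theorem~\ref{t:edge} holds if every $\lambda_D(r,v)$ is countable.
\end{lem}

\begin{proof}
We treat $V-r$ in $\aleph_0$-blocks and build an increasing sequence of flames $F_\alpha$, with $F_0=F$ and unions at limits. Let $D_\alpha$ be obtained by restricting $D$ to $\In_{F_\alpha}(u)$ at every vertex $u$ already treated. To treat $v$, let $F_{\alpha+1}$ be given by Lemma~\ref{l:key} for $F_\alpha$, $D_\alpha$ and $v$. This step touches the heads of the new edges.

At a limit stage, every head of an edge added so far has been treated. Hence the ingoing edges of any given vertex have been constant since some earlier stage, and the union is a flame. In particular the final digraph $L$ is a flame.

If $v$ was treated at step $\alpha$, then $D_\alpha$ has an Erd\H{o}s--Menger pair $(\cP,X)$ for $v$ with $E(\cP)\subseteq L\subseteq D_\alpha$. So $X$ is $v$-linked in $L$. Since $\In_{D_\alpha}(v)=\In_D(v)$, it contains the tails of all edges in $\In_D(v)\setminus L$. Thus $L$ is large by Lemma~\ref{l:large}.
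\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:edge}]
For $v\ne r$ let $\mu(v):=\max\{\lambda_D(r,v),\aleph_0\}$. For an infinite cardinal $\mu$ let
\[
V_\mu:=\{v\in V-r\colon\mu(v)\le\mu\}\quad\text{and}\quad D_\mu:=D\con{V_\mu}.
\]
If $(\cP,X)$ is an Erd\H{o}s--Menger pair in $D$ for $v\in V_\mu$, then $|\In_D(X)|\le\mu$ and hence $X\subseteq V_\mu$. It follows that $\lambda_{D_\mu}(r,v)=\lambda_D(r,v)$.

We will choose for each $v\ne r$ an Erd\H{o}s--Menger pair $(\cP_v,X_v)$ for $v$ in $D_{\mu(v)}$ such that, with $J_v:=E^+(\cP_v)$,
\begin{equation}\label{e:goal}
\In_F(v)\subseteq J_v,\quad\text{and every edge of $\cP_v$ with head $u$ lies in $J_u$.}
\end{equation}
The set $\In(X_v)$ is the same in $D$ and in every $D_\mu$ with $\mu\ge\mu(v)$. Therefore, if a spanning subdigraph $L$ of one of these digraphs contains $E(\cP_v)$, then
\begin{equation}\label{e:cert}
X_v\text{ is $v$-linked in $L$ and contains the tails of all edges in }\In(v)\setminus L.
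\end{equation}

Let us first see that such pairs suffice. Put $L:=\bigcup_v J_v\supseteq F$. By \eqref{e:goal}, \eqref{e:cert} and Lemma~\ref{l:large}, $L$ is large in $D$. Viewed in $L$, each path of $\cP_v$ starts at $r$ or at a vertex $z$ with $\lambda_L(r,z)=\lambda_D(r,z)>\mu(v)\ge|\cP_v|$. For the paths of the second kind we choose, one after another, an $(r,z)$-path in $L$ that is edge-disjoint from $\cP_v$ and from the earlier choices. This is possible as at most $\mu(v)$ edges must be avoided. The new paths avoid $v$, since $\In_L(v)\subseteq E(\cP_v)$. Concatenation gives a witness for $\In_L(v)$, so $L$ is a flame.

We choose the pairs by recursion on $\mu(v)$. By Lemma~\ref{l:countable}, the flame $F\con{V_{\aleph_0}}$ extends to a large flame $L$ in $D_{\aleph_0}$. Lemma~\ref{l:cover} with $I=\In_L(v)$ gives the pairs for all $v\in V_{\aleph_0}$.

Now let $\mu$ be uncountable, let $W:=\{v\colon\mu(v)=\mu\}$, and suppose that the pairs have been chosen on $U:=V_\mu\setminus W$. Let $C$ be obtained by restricting $D_\mu$ to $J_u$ at each $u\in U$. For $w\in W$, the digraph $C_w:=C\con{U+w}$ contains $F\con{U+w}$, so $\In_F(w)\in\cG_{C_w}(w)$. By Theorem~\ref{t:AB} and Lemma~\ref{l:cover}, there is an Erd\H{o}s--Menger pair $(\cR_w,Y_w)$ for $w$ in $C_w$ with
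\[
I_w:=E^+(\cR_w)\supseteq\In_F(w).
\]

We treat $W$ in $\mu$-blocks. Treating $v$ means choosing $(\cP_v,X_v)$ with $J_v\subseteq I_v$, and it touches the vertices of $W$ on the paths of $\cP_v$. At any stage, let $L$ be obtained by restricting $C$ to $J_w$ at each treated $w\in W$ and to $I_w$ at each untreated $w\in W$. We maintain that $L$ contains all systems $\cP_u$ chosen so far. This holds initially and is preserved at limit stages.

At every stage $L$ is large in $D_\mu$. Indeed, the condition of Lemma~\ref{l:large} holds at the vertices of $U$ and at the treated vertices by \eqref{e:cert}. If $w\in W$ is untreated, then $\cR_w$ lies in $L$, because all its edges have heads in $U+w$. So $Y_w$ is $w$-linked in $L$, and it contains the tails of all edges in $\In(w)\setminus I_w$. In particular,
\begin{equation}\label{e:high}
\lambda_L(r,z)=\mu\quad\text{for all }z\in W.
\end{equation}

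Suppose that $v$ is to be treated. Let $G\subseteq I_v$ consist of $\In_F(v)$ and all ingoing edges of $v$ used by the systems $\cP_u$ chosen so far. Only systems from the current block can use such edges, and there are fewer than $\mu$ of these. Each uses countably many, since $D$ is narrow and so $v$ has countable out-degree. By the assumption on $F$ we conclude that $|G|<\mu$.

We claim that $G\in\cG_L(v)$. Consider the paths of $\cR_v$ ending in $G$. Viewed in $L$, each starts at $r$ or at some $z\in W-v$. By \eqref{e:high} there are $\mu$ edge-disjoint $(r,z)$-paths in $L$, and only countably many of them contain $v$. We can therefore extend our paths backwards to $r$ one after another, avoiding $v$ and the fewer than $\mu$ edges already in use. This proves the claim.

Lemma~\ref{l:cover} now gives an Erd\H{o}s--Menger pair $(\cP_v,X_v)$ in $D_\mu$ with paths in $L$ and $G\subseteq J_v\subseteq I_v$. Restricting $L$ to $J_v$ at $v$ destroys none of the chosen systems. When all of $W$ has been treated, \eqref{e:goal} holds on $V_\mu$.
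\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vertex}]
Form $\hat D$ by replacing each $v\ne r$ with an edge $e_v=v^-v^+$, and each edge $uv$ with $u^+v^-$, where $r^+:=r$. Then $\hat D$ is narrow, and its $(r,v^-)$-path-systems correspond to the sets of internally disjoint $(r,v)$-paths in $D$. So $\lambda_{\hat D}(r,v^-)=\kappa_D(r,v)$, while $\lambda_{\hat D}(r,v^+)\le1$. The images of the edges of $F$, together with all $e_v$ for which $\In_F(v)\neq\emptyset$, form an edge-flame. By Theorem~\ref{t:edge} it extends to a large edge-flame $\hat L$. The edges of $D$ with images in $\hat L$ form a vertex-flame $L\supseteq F$.

Let $(\cP,X)$ be an Erd\H{o}s--Menger pair for $v^-$ in $\hat D$ with paths in $\hat L$. If $rv\in D$, then $rv^-$ enters $X$, so it is a path of $\cP$ and $rv\in L$. On every other path of $\cP$, the edge entering $X$ has an end $u^-$ or $u^+$ with $u\notin\{r,v\}$, and we pick one such $u$. Each $(r,v)$-path of $D-rv$ lifts to a path through one of these edges, so it contains a picked vertex. Hence $L$ is vertex-large.
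\end{proof}

\section{Free sets and thin linkages}\label{s:free}

\subsection{Free sets}
The exchange property behind the next lemma is known from the theory of infinite gammoids~\cite{ALM}. We include a proof for the edge case.

\begin{lem}\label{l:matroid}
Let $I\in\cG_D(t)$. The sets $K\subseteq\In_D(t)\setminus I$ for which $I\cup K$ is free over $I$ are the independent sets of a finitary matroid $M_D(I)$.
\end{lem}

\begin{proof}
Let $I',I''\in\cG_D(t)$ and $e\in I'\setminus I''$. We show that $\cG_D(t)$ contains $I''+e$, or $I''+e-g$ for some $g\in I''\setminus I'$. Repeating this exchange gives the augmentation axiom for finite sets $K$.

Let $\cP$ be a witness for $I''$, and let $X$ be the set of vertices from which the tail of $e$ is reachable in $D_\cP-t$. If $r\in X$, then Lemma~\ref{l:aug} gives $I''+e\in\cG_D(t)$. Suppose next that $X$ meets some $P\in\cP$ with last edge $g\notin I'$. Take a path in $D_\cP-t$ from $P$ to the tail of $e$ that meets $P$ only in its first vertex. Preceded by an initial segment of $P$ and followed by $e$, it augments $\cP-P$ to a witness for $I''+e-g$.

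In the remaining case, $e$ and the last edges of the paths of $\cP$ meeting $X$ form a subset of $I'$. Take a witness $\cQ$ for this subset. By the definition of $X$, every edge entering $X$ from a vertex other than $t$ lies on $\cP$, and a path of $\cP$ leaves $X$ only by its last edge. So we may replace the part of each path of $\cQ$ before its last entry into $X$ by an initial segment of a path of $\cP$. Adding the paths of $\cP$ that avoid $X$ gives a witness for $I''+e$.
\end{proof}

The next two statements are edge analogues of results in \cite[Section~4]{EGJ}.

\begin{cor}\label{c:delete}
Let $B\subseteq \In_D(t)$ be free over $I$ in $D$, and let $f$ be an edge with $I\in\cG_{D-f}(t)$. Then $B$ becomes free over $I$ in $D-f$ after the removal of at most one element of $B\setminus I$.
\end{cor}

\begin{proof}
If $f\in\In_D(t)$, remove $f$. Otherwise let $f$ go from $x$ to $y$. Form $D'$ by replacing $f$ with a path $xaby$ and adding edges $ra$ and $s=bt$. Then $\cG_D(t)\subseteq\cG_{D'}(t)$, and a set $J\subseteq\In_D(t)$ satisfies $J+s\in\cG_{D'}(t)$ if and only if $J\in\cG_{D-f}(t)$. Both $B\setminus I$ and $\{s\}$ are independent in $M_{D'}(I)$. Hence $(B\setminus I)+s$ becomes independent after the removal of at most one element other than $s$.
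\end{proof}

\begin{lem}\label{l:generic}
Let $B\subseteq\In_D(t)$ be free over a countable set $I$, and let $\cN$ be a countable family of infinite subsets of $B$. Then some $I_0\in\cG_D(t)$ with $I\subseteq I_0\subseteq B$ has infinite intersection with every member of $\cN$.
\end{lem}

\begin{proof}
We build a witness path by path. Let $\cP$ be the finite system built so far and let $I':=I\setminus E^+(\cP)$. We maintain a cofinite subset $B'$ of $B$ that is free over $I'$ in $D-E(\cP)$. Given any $e\in B'$, take a witness for $I'\cup\{e\}$ in $D-E(\cP)$ and add its path $P$ ending in $e$ to $\cP$. Applying Corollary~\ref{c:delete} to $B'-e$, $I'-e$ and the edges of $P$ in turn gives the next set $B'$. In $\omega$ steps we can do this for every edge of $I$ and for infinitely many edges of each member of $\cN$.
\end{proof}

Infinitely many paths into a single vertex leave room for rerouting, in the following two ways.

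\begin{lem}\label{l:shift}
Let $\cP$ be a countable $(r,t)$-path-system all of whose paths have $w$ as an inner vertex, and let $\cP'\subseteq\cP$ be infinite. Then $E^+(\cP)$ has a witness in $E(\cP)$ whose initial edges and whose edges with head $w$ all lie in $E(\cP')$.
\end{lem}

\begin{proof}
Match the initial segments up to $w$ of the paths in $\cP'$ bijectively with the terminal segments from $w$ of the paths in $\cP$, and concatenate.
\end{proof}

\begin{lem}\label{l:feed}
Let $D$ be narrow and let $w\in X\subseteq V-r$. Suppose that $B\subseteq\In_D(X)$ is free in $D/X$ over a countable set $I\supseteq\In_D(X)\setminus\In_D(w)$, and that $B\setminus I$ is infinite. Then $X-w$ is filled by a system that misses infinitely many edges of $\Out_D(r)$.
\end{lem}

\begin{proof}
Lemma~\ref{l:generic} gives a system of paths from $r$ to $X$ that covers $I$ and has infinitely many paths ending at $w$. As $D$ is narrow, only countably many edges go from $w$ to $X-w$. Append these edges to distinct paths ending at $w$ so that infinitely many such paths are left over, and discard those left over.
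\end{proof}

\subsection{Thin linkages}
Fix a vertex $v\ne r$. Adapting the terminology of~\cite{AB}, we call a path-system a \emph{wave} if it fills a set containing $v$. A \emph{linkage} is an $(r,v)$-path-system using all of $\Out_D(r)$. It is \emph{thin} if it uses only finitely many ingoing edges of each vertex other than $v$. We call $D$ \emph{stiff} if every wave uses all but finitely many edges of $\Out_D(r)$.

\begin{lem}\label{l:retract}
Let $Z\subseteq D$ and let $\cP$ fill $X$ in $Z$. Then there is a set $X'$ with $X\subseteq X'\subseteq V-r$ such that
\begin{enumerate}
\item[(a)] each path of $\cP$ enters $X'$ exactly once, and the initial segments up to $X'$ fill $X'$ in $Z$;
\item[(b)] if $g\in D\setminus Z$ enters $X'$, then $X'$ is filled in $Z+g$ by a system with just one initial edge outside $E^-(\cP)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X'$ be the set of vertices not reachable from $r$ in $Z_\cP$. No edge of $Z_\cP$ enters $X$ or $X'$, which gives $X\subseteq X'$ and (a). For (b), a path in $Z_\cP$ from $r$ to the tail of $g$, followed by $g$, augments the system from (a) in $(Z+g)/X'$.
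\end{proof}

\begin{lem}\label{l:thin}
Let $D$ be narrow and stiff, with $\Out_D(r)$ countable. If $D$ has a linkage, then it has a thin one.
\end{lem}

\begin{proof}
We first deal with a single vertex.

\begin{claim}
For each $w\notin\{r,v\}$ there is a finite $K\subseteq\In_D(w)$ such that $D\res_wK$ contains $\Out_D(r)$, is stiff, and has a linkage.
\end{claim}

\begin{proof}
Let $D_0:=D\res_w\emptyset$. By Corollary~\ref{c:cap} there is a smallest set $X\supseteq\{v,w\}$ fillable in $D_0$. The set $I:=\In_{D_0}(X)$ is countable. Let $K_0\subseteq\In_D(w)$ be a base of $M_{D/X}(I)$. It is finite by Lemma~\ref{l:feed} and stiffness. So $I\cup K_0$ is a maximal element of $\cG_{D/X}(t)$, and in particular $K_0$ contains all edges from $r$ to $w$.

Let $K_0\subseteq K\subseteq\In_D(w)$, let $\cP$ be a wave in $Z:=D\res_wK$, and take $X'$ from Lemma~\ref{l:retract}. Suppose that some $g\in D\setminus Z$ enters $X'$. Then $w\in X'$ and $X'$ is fillable in $Z+g$. Discarding the paths that end at $w$ shows that $X'$ is fillable in $D_0$, so $X\subseteq X'$. Lemma~\ref{l:fill}(b) in $(Z+g)/X$ now gives $(I\cup K_0)+g\in\cG_{D/X}(t)$, a contradiction. Thus $\In_D(X')=\In_Z(X')$, and initial segments of $\cP$ form a wave in $D$. Hence $Z$ is stiff.

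It remains to find a linkage of $D$ using finitely many ingoing edges of $w$, since we may add these to $K_0$. Apply the previous paragraph with $K=K_0$ to the wave given by an Erd\H{o}s--Menger pair for $v$ in $Z$. The resulting set $X'$ is $v$-linked in $Z$ and fillable in $D$, with $\In_D(X')=\In_Z(X')$. As $D$ has a linkage, Theorem~\ref{t:pym} in $D/X'$ gives a system that fills $X'$ and uses all of $\Out_D(r)$. Only finitely many of its paths have $w$ as an inner vertex, for otherwise Lemma~\ref{l:shift} would contradict stiffness. Continuing these paths to $v$ within $Z$ gives the desired linkage.
\end{proof}

By Lemma~\ref{l:retract}, deleting an edge from a stiff digraph leaves it stiff. Enumerate $\Out_D(r)$ in order type at most $\omega$. For each edge in turn, take the path $P$ starting with it in a linkage of the current digraph, delete $E(P)$, and apply the Claim successively to the inner vertices of $P$. The digraph remains stiff and has a linkage. The chosen paths form a linkage of $D$. It is thin, because a vertex retains only finitely many ingoing edges once it has occurred as an inner vertex.
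\end{proof}

\section{Proof of Lemma~\ref{l:key}}\label{s:key}

Throughout this section $F$ is a flame with countable in-degrees. We first show that one vertex of an $F$-quasi-flame can be given its final set of ingoing edges without harming the others. Lemmas~\ref{l:essential} and~\ref{l:freeze} are edge counterparts of Lemma~4.10 and the key lemma of~\cite{EGJ}. Lemma~\ref{l:finite} is needed because a witness may now pass through a vertex many times.

\begin{lem}\label{l:essential}
Let $H$ be a narrow $F$-quasi-flame, and let $\In_F(w)\subseteq I\subseteq\In_H(w)$ with $I\setminus F$ finite. If $g\in H\setminus\In_H(w)$ and $I\notin\cG_{H-g}(w)$, then $g$ enters a set that is fillable in $H$.
\end{lem}

\begin{proof}
Let $H_0:=(H-g)\res_wI$, and let $Y$ be the smallest set containing $w$ that is fillable in $H_0$. Consider any witness $\cP$ for $I$ in $H$, and let $P$ be its path through $g$. The terminal segments of $\cP-P$ in $H_0\con Y$ cover all but one edge of $I$. By Lemma~\ref{l:fill}(a) they cannot be augmented, so they form an Erd\H{o}s--Menger pair with some $Y'\subseteq Y$. This set is fillable in $H_0$, whence $Y'=Y$. Thus $\In_{H_0}(Y)$ consists of exactly one edge from each path of $\cP-P$, and $P$ must enter $Y$ by $g$. We have shown that $C:=\In_{H_0}(Y)+g$ consists of exactly one edge from each path of every witness for $I$.

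Let $K\subseteq\In_H(Y)\setminus C$ be finite. Then $K\subseteq\In_H(w)\setminus I$, and $I\cup K$ has a witness. Its paths ending in $I$ use all of $C$, so the others enter $Y$ only by their last edges. Hence $\In_H(Y)$ is free over $C$ in $H/Y$. If $\In_H(Y)\setminus C$ is finite, then $Y$ is fillable in $H$. Otherwise $Y-w$ is fillable by Lemma~\ref{l:feed}. The edge $g$ enters both sets.
\end{proof}

For distinct $v,w\in V-r$ and $I\in\cG_H(w)$, say that $S\subseteq\In_H(v)$ \emph{serves} $I$ if $I\in\cG_{H\res_vS}(w)$.

\begin{lem}\label{l:finite}
If $I$ and $\In_H(v)$ are countable, then there is a countable family $\cN$ of infinite subsets of $\In_H(v)$ with the following property. Whenever $S_0\subseteq\In_H(v)$ has infinite intersection with every member of $\cN$, there is a finite set $N$ such that, for $S\supseteq S_0$, whether $S$ serves $I$ depends only on $S\cap N$.
\end{lem}

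\begin{proof}
If some witness for $I$ uses infinitely many ingoing edges of $v$, let the set of these edges be the only member of $\cN$. Then $S_0$ serves $I$ by Lemma~\ref{l:shift}, and we take $N=\emptyset$.

Otherwise let $k$ be the least number of paths through $v$ in a witness for $I$. For $m\in\mathbb N$, form $H_m$ from $H\res_wI$ as follows. Delete the outgoing edges of $w$, redirect the set $E$ of remaining ingoing edges of $v$ to $w$, and add $m$ new edges from $r$ to $v$. If a witness for $I$ enters $v$ by the edges of $K$, then cutting its paths at $v$ shows that $I\cup K\in\cG_{H_{|K|}}(w)$. In particular $I\in\cG_{H_k}(w)$, and $M:=M_{H_k}(I)$ is a matroid on $E$.

We claim that $S$ serves $I$ if and only if $S\cap E$ has rank at least $k$ in $M$. If $S$ serves $I$, then $I\cup K\in\cG_{H_m}(w)$ for some $K\subseteq S\cap E$ of finite size $m\ge k$. Deleting $m-k$ new edges costs at most $m-k$ elements of $K$ by Corollary~\ref{c:delete}, so the rank is at least $k$. Conversely, take a witness for $I\cup K$ in $H_k$, where $K\subseteq S\cap E$ and $|K|=k$. Suppose that $c$ of its paths start with a new edge and end in $I$. Then at most $k-c$ of the paths ending in $K$ start with a new edge, so at least $c$ of them are $(r,v)$-paths of $H$. Substituting these for the $c$ new edges gives a witness for $I$ in $H\res_vS$.

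Let $\cN$ consist of the infinite sets of the form $E\setminus\spn_M(K)$ with $|K|<k$. If $S_0\cap E$ has rank at least $k$, take $N=\emptyset$. Otherwise let $K$ be a base of $S_0\cap E$. Then $N:=E\setminus\spn_M(K)$ misses $S_0$ and is therefore finite. For $S\supseteq S_0$, the sets $S\cap E$ and $K\cup(S\cap N)$ have the same rank.
\end{proof}

\begin{lem}\label{l:freeze}
Let $H$ be a narrow $F$-quasi-flame with $H\setminus F$ countable. Let $\In_F(v)\subseteq I\subseteq\In_H(v)$ with $I\setminus F$ finite, and let $\cN$ be a countable family of infinite subsets of $\In_H(v)$. Then there is an $I^*\in\cG_H(v)$ that contains $I$ and has infinite intersection with every member of $\cN$, such that $H\res_vI^*$ is an $F$-quasi-flame.
\end{lem}

\begin{proof}
Call $I'$ a \emph{demand} if $\In_F(w)\subsetneq I'\subseteq\In_H(w)$ for some $w\ne v$ and $I'\setminus F$ is finite. There are countably many demands. Add to $\cN$ the families given for them by Lemma~\ref{l:finite}, and let $I_0\supseteq I$ be given by Lemma~\ref{l:generic} for the enlarged family.

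The subsets of $\In_H(v)$ that contain $I_0$ and serve all demands include $\In_H(v)$ itself. By Lemma~\ref{l:finite} they are closed under intersections of chains. Let $I^*$ be a minimal one. Then $H^*:=H\res_vI^*$ is an $F$-quasi-flame; at $v$ this holds because a witness uses no ingoing edges of $v$ besides its terminal edges.

If $I^*=I_0$, we are done. Otherwise, by minimality and Lemma~\ref{l:essential}, every $g\in I^*\setminus I_0$ enters a set fillable in $H^*$. The intersection of these sets contains $v$, is entered by all these edges, and is fillable by Corollary~\ref{c:cap}. As $I_0\in\cG_{H^*}(v)$, Lemma~\ref{l:fill}(b) gives $I^*\in\cG_{H^*}(v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:key}]
Since all $\lambda_D(r,u)$ are countable, so are the in-degrees of $F$. Let $Z$ be given by Lemma~\ref{l:quasi} for $F$ in $D\res_v\In_F(v)$, and let $Z^+:=Z\cup\In_D(v)$. A system filling a set that contains $v$ uses ingoing edges of $v$ only as last edges. Hence
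\begin{equation}\label{e:super}
\text{no $g\in D\setminus Z^+$ enters a set that contains $v$ and is fillable in $Z^++g$.}
\end{equation}
Consider the sets $X\ni v$ that are fillable in $Z^+$ and satisfy $\In_D(X)\subseteq Z^+$. By \eqref{e:super}, $V-r$ is such a set, and by Corollary~\ref{c:cap} there is a smallest one, $A$.

We claim that every wave in $Z^+\con A$ uses all of $\In_D(A)$. Apply Lemma~\ref{l:retract} to the wave and the digraphs $Z^+\con A\subseteq D\con A$, obtaining $X'\subseteq A$. By Lemma~\ref{l:fill}(a), $X'$ is fillable in $Z^+$, and also in $Z^++g$ for any $g\in D\setminus Z^+$ entering it. By \eqref{e:super} there is no such $g$. So $X'=A$ by minimality, which proves the claim.

Thus $Z^+\con A$ is stiff, and the paths of any Erd\H{o}s--Menger pair for $v$ in it form a linkage. As $A$ is fillable, it follows that $|\In_D(A)|\le\lambda_D(r,v)\le\aleph_0$. Lemma~\ref{l:thin} gives a thin linkage of $Z^+\con A$. Apply Theorem~\ref{t:pym} to it and a witness for $\In_F(v)$ in $F\con A$. We obtain a linkage $\cQ$ with $J:=E^+(\cQ)\supseteq\In_F(v)$, such that each vertex other than $v$ is the head of only finitely many edges of $E(\cQ)\setminus F$. It remains to find a flame that contains $\cQ$ and in which $A$ is fillable.

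Let $\cP_{-1}$ fill $A$ in $Z^+$. There is an $F$-quasi-flame $H_0\subseteq Z$ with $H_0\setminus F$ countable and $E(\cP_{-1})\cup E(\cQ)\subseteq H_0\cup J$. To obtain it, start with $F$ and the edges of these two systems outside $J$. Then, in each of $\omega$ rounds, add a witness from $Z$ for every proper finite extension of a set $\In_F(w)$ by edges already present. Let $w_0,w_1,\dots$ list the heads of the edges of $H_0\setminus F$ without repetition. Note that $v$ is not among them.

We construct $F$-quasi-flames $H_{n+1}=H_n\res_{w_n}I_n$. Before step $n$ we have $E(\cQ)\subseteq H_n\cup J$, a system $\cP_{-1}$ filling $A$ in $H_n\cup J$, and witnesses $\cP_i$ for $I_i$ in $H_n$ for $0\le i<n$. Finitely many paths of these systems have been declared \emph{fixed}.

At step $n$, let $I$ consist of $\In_F(w_n)$ and those ingoing edges of $w_n$ that lie on $\cQ$, on a fixed path, or on a system $\cP_i$ in which only finitely many paths have $w_n$ as an inner vertex. Then $I\setminus F$ is finite, since the terminal edges of $\cP_{-1}$ lie on $\cQ$. For each remaining system $\cP_i$, put the infinite set $E(\cP_i)\cap\In(w_n)$ into $\cN$. Let $I_n$ be given by Lemma~\ref{l:freeze} for $H_n$, $w_n$, $I$ and $\cN$. In each remaining system, infinitely many of the non-fixed paths through $w_n$ enter it by an edge of $I_n$. So by Lemma~\ref{l:shift} we can reroute the non-fixed paths through $w_n$ within their own edge set, keeping their terminal edges, so that they enter $w_n$ only by edges of $I_n$. Finally, choose a witness $\cP_n$ for $I_n$ and fix finitely many further paths. As all the systems are countable, we can arrange that the path to each terminal edge of each system is eventually fixed. If the list of the $w_n$ is finite, we fix all paths at the end.

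Let $F':=J\cup\bigcap_nH_n$. It contains $F$, $\cQ$ and all fixed paths, and $F'\setminus F$ is countable. For $n\geq0$, the fixed paths of $\cP_n$ form a witness for $\In_{F'}(w_n)=I_n$. The fixed paths of $\cP_{-1}$, continued along $\cQ$, form a witness for $\In_{F'}(v)=J$, and together with $A$ this witness is an Erd\H{o}s--Menger pair in $D$. Every other vertex has the same ingoing edges in $F'$ as in $F$. Hence $F'$ is a $v$-large flame.
\end{proof}

\end{document}
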